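# The computational threshold of high-dimensional varying index coefficient quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varying index coefficient quantile regression is fitted through a nonconvex criterion, and its theory describes a local solution that no algorithm is known to find in high dimensions. We determine the sample size at which the model can be fitted in polynomial time. The $p$ index covariates are Gaussian with unknown covariance, the links are unknown, the loadings are $s$-sparse, and the error law may depend on all covariates. We define a dimension-free integer $k$ and show that, up to logarithmic factors, the threshold is $s$ if $k=1$ and $\min(s^2,p)^{k/2}$ if $k\ge2$. Above the threshold, a procedure needing no initial value attains the minimax rate, selects the variables and identifies the linear components. Below it, statistical query algorithms and low-degree tests fail. We also compute $k$ from the links. It can be arbitrarily large on open sets of links, including links for which mean regression needs only about $s\log p$ observations.

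## 1. Introduction

Index models let a regression effect vary nonlinearly with many covariates while keeping every unknown function univariate. We study the varying index coefficient model (VICM) of Ma and Song [19] in the quantile form proposed by Li and Lv [17]. For a fixed $\tau\in(0,1)$,

$$Y=\sum_{l=1}^d m_l(Z^T\beta_l)X_l+\varepsilon,\qquad \Pr(\varepsilon\le0\mid X,Z)=\tau. \tag{1.1}$$

Here $X\in\mathbb R^d$ and $Z\in\mathbb R^p$ are covariates, the links $m_l$ are unknown, and each loading $\beta_l$ has at most $s$ nonzero entries. Single-index quantile regression is the case $d=1$, $X_1=1$. The attraction of quantile regression [14] is that (1.1) restricts only one quantile. The spread and shape of $\varepsilon$ may change with every coordinate of $Z$.

Existing theory for quantile index models does not say whether a good estimator can be computed. Ma and He [18] treated a single index of fixed dimension. Li and Lv [17] allowed $p^3/n\to0$ and proved that their estimating equations have a consistent root. The starting value they suggest comes from least squares, which need not target the quantile loadings. Zhang, Lian and Yu [24] allowed $p\gg n$ for a single index, with an oracle theory for a local minimizer. Na, Yang, Wang and Kolar [20] asked whether the VICM can be estimated both accurately and quickly. They answered yes for mean regression, when the law of $Z$ is known and $Em_l'(Z^T\beta_l)\ne0$.

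Sharp computational thresholds are known when $Z$ is standard Gaussian and the response depends on $Z$ only through the indices. The threshold is then $p^{\max(1,k/2)}$, where $k$ is the generative exponent [5] or, for several indices, the generative leap exponent [4]. For one sparse index with $s=o(\sqrt p)$ it is $s^k$ [3]. Model (1.1) does not satisfy this assumption. Diakonikolas and coauthors [8, 9] allow noise that depends on all covariates, and obtain upper and lower bounds $p^{O(j)}$ and $p^{\Omega(j)}$ in terms of a moment-matching degree $j$; see also [7]. Those bounds do not determine the exponent, exploit sparsity or give optimal rates.

This paper finds the threshold for (1.1) with Gaussian $Z$. Put

$$N_1=s,\qquad N_k=\min(s^2,p)^{k/2}\ \ (k\ge2),\qquad \delta_n=\sqrt{\frac{s\log(ep/s)}n}+n^{-r/(2r+1)},$$

where $r$ is the smoothness of the links. There are three main results.

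1. For a *masking exponent* $k$, determined by the links, the correlations of the indices and the class of errors, the rate $\delta_n$ is attained in polynomial time once $n\ge N_k\log^{k+1}(np)$.
2. Below $N_k$, up to logarithmic factors, statistical query algorithms and low-degree tests fail. Exhaustive search still succeeds when $n\gg s\log(ep/s)$.
3. For the usual designs of $X$ and under a mild condition on the links, the worst case of $k$ over loadings and heteroscedastic errors is $\max_l\kappa(m_l)$. Here $\kappa(m)$ is the least $j$ for which some nonconstant polynomial of degree at most $j$ is nonnegatively correlated with *every* increasing function of $m$, under *every* law having the first $j$ Gaussian moments.

Several tools come from earlier work. Enlarging a subspace by conditional moments is the idea of [4, 8, 9]. Unfolding a moment tensor and discarding diagonal terms is from [4]. Estimating Hermite tensors with independent copies is from [10, 16]. The lower bounds follow the moment-matching method of [12] and the tensor-power argument of [2], and Theorem 4.1 is related to the duality used for Massart noise in [11]. The new elements are the exact threshold under covariate-dependent errors, its attainment at the optimal rate for every sparsity, and the formula for the exponent.

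Section 2 gives the estimator and its properties, and Section 3 the lower bounds. Section 4 evaluates the exponent, Section 5 gives examples and Section 6 concludes. The conditions and all proofs are in the Appendix.

## 2. Estimation of functions and loadings

### 2.1. Estimation procedures

We observe $n$ independent copies of $(X,Z,Y)$, where $Z\sim N(0,\Sigma)$ and $\Sigma$ is unknown. The numbers $d$, $\tau$, the integer $r\ge2$ and a regularity constant $\Lambda>1$ are fixed, while $p$ and $s$ may depend on $n$. We normalize $\beta_l^T\Sigma\beta_l=1$ and write

$$B=(\beta_1,\dots,\beta_d),\qquad \Gamma=B^T\Sigma B,\qquad g(x,u)=\sum_lx_lm_l(u_l).$$

The symbol $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the $L_2$ norm of a random variable, and $[b]_s$ keeps the $s$ largest entries of $b$ in absolute value. The check loss is $\rho_\tau(t)=t\{\tau-1(t\le0)\}$.

Let $\mathsf B$ be the centered cardinal B-spline of degree $r$. Let $\mathcal S$ consist of the splines $\sum_{|i|\le n^2}\theta_i\mathsf B(nu-i)$ such that $|\theta_0|\le\Lambda'$ and the $j$th differences of the zero-extended sequence $\theta$ are at most $\Lambda'n^{-j}$ in absolute value, for $1\le j\le r$.

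The procedure takes integers $k$ and $K$. The constants $\Lambda'$, $C_0$ and $e_0$ are chosen in the Appendix and do not depend on the unknown parameters. Each step uses a separate quarter of the sample, and each round within a step uses fresh observations.

*Step 0 (subspace search).* Start with $V=\{0\}$ and perform $K$ rounds of equal sample size. In a round, let $P$ be the orthogonal projection onto $V^\perp$. Take a $1/K$-net of the ball of radius $K$ in $\mathbb R^{d+1}\times V$. For each net point $(\omega,v)$, let $\phi$ be the cosine or the sine of $\omega^T(X^T,Y)^T+v^TZ$. For each $\phi$ and $1\le j\le k$ put

$$\xi=\phi\cdot\operatorname{Re}\{P(Z+\mathrm iZ')\}^{\otimes j},\qquad T=E\xi,$$

where $Z'$ is the index covariate of another observation. View these tensors as $p\times p^{j-1}$ matrices, and let $\hat T_1,\hat T_2$ be independent sample averages of $\xi$.

- If $j=1$ or $s^2\le p$, let $\tilde T$ have the smallest Frobenius norm subject to $P\tilde T=\tilde T$ and $\|\tilde T-\hat T_1\|_{\max}\le s^{-j/2}/K$. Set $\hat M=\tilde T\tilde T^T$.
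- Otherwise set $\hat M=(\hat T_1\hat T_2^T+\hat T_2\hat T_1^T)/2$.

End the round by adding to $V$ the $K$ leading eigenvectors of each $\hat M$ restricted to $V^\perp$, or all of them if there are fewer.

*Step 1 (initial fit).* Take a $1/K$-net of the unit sphere of $V$, and replace each point $b$ by $[b]_s/|[b]_s|$. Minimize $\sum_i\rho_\tau\{Y_i-\sum_lh_l(Z_i^Tb_l)X_{il}\}$ over $b_l$ in this set and $h_l\in\mathcal S$.

*Step 2 (refinement).* Let $e_t=2^{-t}e_0$, and let $t_n$ be the largest $t$ with $e_t\ge\delta_n$. In round $t=0,\dots,t_n-1$, given the current fit $(h,b)$, use $n_t\asymp2^{t-t_n}n$ observations to minimize

$$\sum_i\rho_\tau\Big[Y_i-\sum_l\{h_l^+(Z_i^Tb_l)+h_l'(Z_i^Tb_l)Z_i^Tu_l\}X_{il}\Big]$$

over $h_l^+\in\mathcal S$, $|u_l|\le C_0e_t$ and $|u_l|_1\le C_0\sqrt{2s}\,e_t$. Replace $(h_l,b_l)$ by $(h_l^+,[b_l+u_l]_s)$.

*Step 3 (validation).* Return the iterate $(\hat h,\hat b)$ with the smallest check loss on the last quarter.

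**Remark 2.1.** The dimension of $V$ and the sizes of the nets are bounded in $n$ and $p$. Apart from eigendecompositions, the procedure solves $O(\log n)$ convex programs of polynomial size. We treat them as solved exactly; accuracy $n^{-2}$ would suffice. The matrix $\Sigma$ is never estimated.

### 2.2. Theoretical properties

Let $\mathcal F_\Lambda$ be the set of densities $f$ satisfying

$$\int_{-\infty}^0f=\tau,\qquad \Lambda^{-1}1(|t|\le1/\Lambda)\le f(t)\le\Lambda(1+|t|)^{-1-1/\Lambda}.$$

Cauchy and heavier tails are allowed. Fix a compactly supported law $\pi$ on $\mathbb R^d$ with a nonsingular second moment matrix. Let $\mathcal E_\Lambda$ be the set of laws of $(X,\varepsilon)$ under which the law of $X$ is at most $\Lambda\pi$, $EXX^T\succeq I/\Lambda$, and the density of $\varepsilon$ given $X$ lies in $\mathcal F_\Lambda$.

We assume that the conditional law of $(X,\varepsilon)$ given $Z$ lies in a fixed nonempty, convex, weakly closed set $\mathcal E\subset\mathcal E_\Lambda$. A singleton makes $(X,\varepsilon)$ independent of $Z$. The choice $\mathcal E=\mathcal E_\Lambda$ lets both depend on $Z$ arbitrarily within the stated bounds.

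**Definition 2.1.** A *$j$-mask* of $(m,\Gamma)$ is a random vector $(A,W,X,\varepsilon)$ such that:

(a) $A$ and $W$ are independent centered Gaussian vectors in $\mathbb R^d$, with $\operatorname{cov}(A+W)=\Gamma$ and $S=\operatorname{cov}(W)\ne0$;

(b) the conditional law of $(X,\varepsilon)$ given $(A,W)$ lies in $\mathcal E$ almost surely;

(c) for $Y=g(X,A+W)+\varepsilon$, we have $E(W^{\otimes i}\mid A,X,Y)=EW^{\otimes i}$ for $1\le i\le j$.

The *masking exponent* is the least $j\ge1$ for which no $j$-mask exists.

One may think of $A$ as the part of the indices already found. A mask is an admissible error law that hides the rest from all moments of order at most $j$. The definition does not involve $n$, $p$ or $s$. Links are given the topology of locally uniform convergence.

**Theorem 2.1.** *The masking exponent is bounded over all pairs $(m,\Gamma)$ with $m$ satisfying (C3). For each $j$, the set of these pairs with exponent at most $j$ is open.*

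Thus every pair has a neighborhood to which the next theorem applies with that pair's own exponent.

**Theorem 2.2.** *Let $\Theta$ be a compact set of pairs whose masking exponents are at most $k$. For every sufficiently large fixed $K$, the following holds uniformly over models satisfying (C1)–(C4) with $(m,\Gamma)\in\Theta$.*

*(i) If $n\ge N_k\log^{k+1}(np)$, then Steps 0–3 run in time polynomial in $n$ and $p$, and*

$$\max_l\|\hat h_l(Z^T\hat b_l)-m_l(Z^T\beta_l)\|+\max_l\sin\angle(\hat b_l,\beta_l)=O_p(\delta_n). \tag{2.1}$$

*(ii) If Step 0 is omitted and Step 1 searches a $1/K$-net of all $s$-sparse unit vectors, then (2.1) holds whenever $\delta_n\to0$.*

**Remark 2.2.** Suppose that $s\ge2$ and that $\mathcal E$ allows normal errors independent of $X$. Then the class (C1)–(C4) contains sparse linear regression and univariate nonparametric regression as submodels. Their minimax lower bounds are $\{s\log(ep/s)/n\}^{1/2}$ and $n^{-r/(2r+1)}$ [21, 22]. Hence the rate in (2.1) is optimal over this class.

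Let $\nu(h)$ be the distance from $h$ to the affine functions in $L_2\{N(0,1/(4\Lambda))\}$, and take $\alpha_n\to0$ with $\alpha_n/\delta_n\to\infty$.

**Corollary 2.1.** *Under Theorem 2.2, suppose that the links do not depend on $n$ and that the nonzero entries of each $\beta_l/|\beta_l|$ exceed $2\alpha_n$ in absolute value. With probability tending to one, thresholding $\hat b_l/|\hat b_l|$ at $\alpha_n$ recovers the support of $\beta_l$, and $\nu(\hat h_l)\le\alpha_n$ exactly when $m_l$ is affine.*

## 3. Lower bounds for high-dimensional loading parameters

We use two standard restricted models of computation. A *statistical query algorithm* [13] adaptively chooses functions $\phi(X,Z,Y)\in[0,1]$. At sample size $n$, it receives the mean $\mu$ of each with an error of at most $\max[1/n,\{\mu(1-\mu)/n\}^{1/2}]$. A *test of degree $D$* [15] is a polynomial of degree at most $D$ in the $n$ index covariate vectors. Its coefficients may be arbitrary square-integrable functions of the observed $X$'s and $Y$'s.

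**Theorem 3.1.** *Let $(m,\Gamma)$ satisfy (C3) and have masking exponent $k\ge2$, and let $2d\le s\le p$. There is a prior on models satisfying (C1)–(C4), with these links, this $\Gamma$ and $\Sigma=I$, for which the following hold. The constants $c,C>0$ do not depend on $n,p,s,D$.*

*(i) Let $D\ge2$ be even and $n\sqrt{\log(en)}\le cN_k/D^k$. For any algorithm making at most $2^D$ queries, there are valid answers under which $\max_l\sin\angle(\hat\beta_l,\beta_l)\ge c$ with probability at least $1-2^{-D}-Cp^{-1/2}$.*

*(ii) There is a law $\mathbb P_0$ under which $(X,Y)$ depends on $Z$ only through its first $d$ coordinates, and which has the following property. If $nD^k=o(N_k)$, every test $F$ of degree $D$ satisfies $|E_1F-E_0F|=o(1)(\operatorname{var}_0F)^{1/2}$, where $E_1$ averages over the prior.*

**Theorem 3.2.** *Let $(m,\Gamma)$ satisfy (C3), and let $2d\le s\le p$. If $n=o\{s\log(ep/s)\}$, no estimator of the loading directions is uniformly consistent over the models satisfying (C1)–(C4) with this pair, whatever its running time.*

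**Remark 3.1.** Taking $D\asymp\log^2p$ rules out polynomially many queries at sample sizes within a polylogarithmic factor of $N_k$. So Theorems 2.2, 3.1 and 3.2 locate the threshold at $N_k$ for every $k$. The lower bounds hold even if the links are known.

## 4. Identification of the exponent from the links

Let $G\sim N(0,I_q)$, and let $h:\mathbb R^q\to\mathbb R$ be nonconstant and Lipschitz. Call $h$ *$(j,\Lambda)$-maskable* if there is an error $\varepsilon$, with density given $G$ in $\mathcal F_\Lambda$, such that the law of $G$ given $h(G)+\varepsilon$ has the moments of $G$ up to order $j$.

**Definition 4.1.** A *$j$-certificate* for $h$ is a nonconstant polynomial $\Psi$ of degree at most $j$ such that

$$\operatorname{cov}_\mu\{\Psi,\,1(h>y)\}\ge0$$

for every $y\in\mathbb R$ and every law $\mu$ having the moments of $G$ up to order $j$. The *quantile exponent* $\kappa(h)\in\{1,2,\dots,\infty\}$ is the least $j$ for which a $j$-certificate exists.

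**Theorem 4.1.** *The function $h$ is $(j,\Lambda)$-maskable for some $\Lambda$ if and only if $j<\kappa(h)$.*

Now let $X\sim\pi$ be independent of $Z$, and allow every error whose conditional density lies in $\mathcal F_\Lambda$. Write $k_\Lambda(m,\Gamma)$ for the masking exponent of this class. It is nondecreasing in $\Lambda$, and we put $k_\infty=\sup_\Lambda k_\Lambda$.

Call $\pi$ *triangular* if, for each $l$, its support contains a point $x$ with $x_l\ne0$ and $x_i=0$ for all $i>l$. This is automatic for $d=1$. It also holds when $X_1=1$ and $(X_2,\dots,X_d)$ either codes a factor by baseline dummies or has a neighborhood of the origin in its support.

**Theorem 4.2.** *Let the links satisfy (C3) for some $\Lambda$.*

*(i) For every $\pi$ and $j<\max_l\kappa(m_l)$, there is a $\Lambda$ such that $k_\Lambda(\tilde m,I)>j$ for all $\tilde m$ near $m$ that satisfy (C3) with the original constant.*

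*(ii) Suppose that $\pi$ is triangular and that, for each $l$, $\log|m_l'(u)|=o(u^2)$ as $u\to\infty$ or as $u\to-\infty$. Then*

$$\max_\Gamma k_\infty(m,\Gamma)=\max_l\kappa(m_l).$$

*(iii) If $\pi$ is triangular and each link has at most $J$ monotone pieces, then $k_\infty(m,\Gamma)\le J$.*

Say that $h(w)$ lies in the *upper $\alpha$-tail* if $\Pr\{h(G)\ge h(w)\}<\alpha$, and define the lower tail likewise.

**Theorem 4.3.** *Let $m:\mathbb R\to\mathbb R$ be nonconstant and Lipschitz.*

*(i) $\kappa(m)=1$ if and only if $u\{m(u)-m(0)\}$ does not change sign.*

*(ii) If $m$ has at most $J$ monotone pieces, then $\kappa(m)\le J$.*

*(iii) There is an $\alpha_J>0$, depending only on $J$, such that $\kappa(m)\ge J$ whenever $m$ lies alternately in its upper and lower $\alpha_J$-tails at $J+1$ increasing points.*

**Remark 4.1.** The exponent $\kappa$ does not depend on $\tau$. With a triangular design and monotone links, there is no computational gap beyond logarithms, for any $\Lambda$. In contrast, Theorem 4.2(i) shows that a gap, once present, survives small changes of the links. In mean regression an arbitrarily small change makes $Em'(G)\ne0$, and about $s\log p$ observations then suffice under moment conditions [20].

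## 5. Examples

*Example 1 (a convex link).* Let $d=1$ and $m(u)=\{1+(u-1)^2\}^{1/2}$. Then $Em'(G)\ne0$, while $\kappa(m)=2$ by Theorem 4.3(i) and (ii). Up to logarithms, mean regression needs $s$ observations, and median regression with $\Lambda$ large enough needs $\min(s^2,p)$. The hard errors constructed in Lemma 6 have exponential tails, so the cost comes from heteroscedasticity and not from outliers.

*Example 2 (every exponent occurs).* Let $m_0$ be Lipschitz with $J$ monotone pieces, and let $m_0-m_0(0)$ change sign $J$ times. Since $m_0(G/R)\to m_0(0)$ in probability as $R\to\infty$, Theorem 4.3 gives $\kappa\{m_0(\cdot/R)\}=J$ for large $R$.

The link $\sin(\pi u/2)$, used in the simulations of [17], alternates between its extremes infinitely often. Hence $\kappa=\infty$. Each $k_\Lambda$ is finite, but no single exponent covers all $\Lambda$.

*Example 3 (a gap caused by the interaction).* Let $X_1=1$ and $\Gamma=I$, and take the strictly increasing links

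$$m_1(u)=u\{2+\sin\log\sqrt{1+u^2}\},\qquad m_2(u)=2u.$$

If $X_2\in\{0,1\}$, then $k_\infty=1$ by Theorem 4.2(iii). If $X_2\in\{-1,1\}$, then $k_\infty=\infty$.

To see this, note that $h_\pm(w)=m_1(w_1)\pm2w_2$ oscillates between arbitrarily large positive and negative values along each line $w_1\pm w_2=c$. By Lemma 5(ii), a centered certificate has infinitely many zeros on each such line, so it vanishes identically. Thus $\kappa(h_\pm)=\infty$, and Theorem 4.1 supplies masks of every order with $A=0$.

## 6. Concluding remarks

For Gaussian index covariates, the feasibility of high-dimensional quantile VICM is decided by a moment problem of fixed dimension. The semiparametric model is as hard as its least favorable error law, and no harder.

The results have three limitations. The computational lower bounds concern statistical queries and low-degree tests, not all polynomial-time algorithms. The required value of $K$ comes from a compactness argument and may be very large, so the procedure establishes a threshold and is not offered as a practical method. Finally, (2.1) is optimal for the coefficient functions, but the loadings alone may admit a faster rate when the nonparametric term dominates.

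## Appendix: Regularity conditions and proofs

Let $\mathcal M_C$ be the set of functions $h$ with $|h(0)|\le C$, with $h^{(r-1)}$ Lipschitz, and with derivatives of orders $1,\dots,r$ bounded by $C$ almost everywhere.

**(C1)** $Z\sim N(0,\Sigma)$, and the eigenvalues of $\Sigma$ lie in $[1/\Lambda,\Lambda]$.

**(C2)** Each $\beta_l$ has at most $s\le p$ nonzero entries, and $\beta_l^T\Sigma\beta_l=1$.

**(C3)** Each $m_l\in\mathcal M_\Lambda$, and $\operatorname{var}m_l(G)\ge1/\Lambda$ for $G\sim N(0,1)$.

**(C4)** The conditional law of $(X,\varepsilon)$ given $Z$ lies in $\mathcal E$ almost surely.

The pairs $(m,\Gamma)$, with $m$ as in (C3) and $\Gamma$ a correlation matrix, form a compact set. The constants $c,C>0$ may change from line to line and never depend on $n,p,s$ or $K$. We use standard Gaussian and empirical process inequalities; see [1].

The derivative formula for B-splines [6] gives $\mathcal S\subset\mathcal M_C$. If $\Lambda'$ is large enough, every function $m_l(a\,\cdot)$ with $|a|\le2\sqrt\Lambda$ is within $C(1+u^2)/n$ of a member of $\mathcal S$. Indeed, multiply it by a smooth cutoff $\chi(u/n)$, where $\chi=1$ on $[-1/2,1/2]$ and $\chi=0$ off $[-1,1]$, and let $\theta_i$ be the value of the product at $i/n$.

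For coefficient functions $a=(a_l(Z))_{l\le d}$ and a fit $(h,b)$, define

$$\mathcal R(a)=E\{\rho_\tau(Y-X^Ta)-\rho_\tau(\varepsilon)\},\qquad \operatorname{err}(h,b)=\max_l\|h_l(Z^Tb_l)-m_l(Z^T\beta_l)\|.$$

**Lemma 1.** *Let $h,\tilde h\in\mathcal M_C$ and $1/4\le|b|\le4$.*

*(i) With $v_l=a_l-m_l(Z^T\beta_l)$, we have $c\sum_l\||v_l|\wedge1\|^2\le\mathcal R(a)\le C\sum_l\|v_l\|^2$.*

*(ii) If $v=h(Z^Tb)-m_l(Z^T\beta_l)$, then $\|v\|\le C\||v|\wedge1\|$ and $\sin\angle(b,\beta_l)\le C\|v\|$.*

*(iii) If $e\le1$, $\|(h-\tilde h)(Z^Tb)\|\le Ce$ and $|u|\le Ce$, then*

$$\|h\{Z^T(b+u)\}-h(Z^Tb)-\tilde h'(Z^Tb)Z^Tu\|\le Ce^{5/4}.$$

*Proof.* (i) We have $\mathcal R(a)=E\int_0^{X^Tv}\{F(t\mid X,Z)-\tau\}\,dt$, where $F$ is the conditional distribution function of $\varepsilon$. The inner integral lies between $c\{(X^Tv)^2\wedge1\}$ and $C(X^Tv)^2$. Since $X$ is bounded, $(X^Tv)^2\wedge1\ge(X^Tv)^2/\max(1,C|v|^2)$. Now use $E(XX^T\mid Z)\succeq I/\Lambda$.

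(ii) The variable $v$ is a $C$-Lipschitz function of a standard normal vector, and $\|v\|\le C$. Let $\gamma=\Pr(|v|>1)$. The first claim is immediate if $\gamma>1/2$. Otherwise Gaussian isoperimetry gives $\Pr(|v|>1+t)\le\gamma\exp(-ct^2)$. Hence $Ev^21(|v|>1)\le C\gamma$, and the first claim follows.

Let $\varrho$ be the correlation of $Z^Tb$ and $Z^T\beta_l$. The Hermite expansion of $m_l$ gives

$$\|v\|^2\ge E\operatorname{var}\{m_l(Z^T\beta_l)\mid Z^Tb\}\ge(1-\varrho^2)/\Lambda.$$

By (C1), $1-\varrho^2\ge\Lambda^{-2}\sin^2\angle(b,\beta_l)$.

(iii) Put $f=h-\tilde h$, and let $Z_b=Z^Tb$ have variance $\sigma^2$. Integration by parts gives

$$Ef'(Z_b)^2=E[f(Z_b)\{Z_bf'(Z_b)/\sigma^2-f''(Z_b)\}]\le Ce.$$

As $f'$ is bounded, $Ef'(Z_b)^4\le Ce$. The variable in (iii) is at most $|f'(Z_b)Z^Tu|+C(Z^Tu)^2$ in absolute value. Apply the Cauchy–Schwarz inequality. ∎

**Lemma 2.** *There are constants $C_0$ and $e_0\le1/(8C_0)$ with the following property. Let $(h,b)$ be fixed, with $h_l\in\mathcal S$, $b_l$ $s$-sparse, $1/2\le|b_l|\le2$ and $\operatorname{err}(h,b)\le e$, where $\delta_n\le e\le e_0$. One round of Step 2, with radius $e$ and $N$ observations, gives an error of at most $e/2$, except with probability $C(n/N)^{1/2}\delta_n/e$.*

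*Proof.* By Lemma 1(ii), some multiple $\beta_l^*$ of $\beta_l$ with $|\beta_l^*|=|b_l|$ satisfies $|\beta_l^*-b_l|\le C_0e$. This defines $C_0$. The vector $u_l^*=\beta_l^*-b_l$ is $2s$-sparse, and hence feasible. Choose $h_l^*\in\mathcal S$ with $\|h_l^*(Z^T\beta_l^*)-m_l(Z^T\beta_l)\|\le C/n$.

For a feasible $(h^+,u)$ write $a_l=h_l^+(Z^Tb_l)+h_l'(Z^Tb_l)Z^Tu_l$, and let $a^*$ correspond to $(h^*,u^*)$. Since $\|(h_l^*-h_l)(Z^Tb_l)\|\le Ce$, Lemma 1(iii) gives $\|a_l^*-m_l(Z^T\beta_l)\|\le Ce^{5/4}$.

Fix a small $\eta>0$, and let $\mathcal A$ be the set of feasible points with $\max_l\|a_l-a_l^*\|\le\eta e$. On $\mathcal A$ we have $\|(h_l^+-h_l^*)(Z^Tb_l)\|\le Ce$, so

$$\|a_l-h_l^+\{Z^T(b_l+u_l)\}\|\le Ce^{5/4}. \tag{A.1}$$

Take $e_0^{1/4}$ small relative to $\eta$. When $\max_l\|a_l-a_l^*\|=\eta e$, (A.1) and Lemma 1(i)–(ii) give $\mathcal R(a)-\mathcal R(a^*)\ge c\eta^2e^2$. By convexity, every minimizer lies in $\mathcal A$ unless the centered empirical process of loss differences between $a$ and $a^*$ reaches $c\eta^2e^2$ on $\mathcal A$.

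By symmetrization and contraction, it remains to bound two Rademacher averages for each $l$. Let $\sigma_i$ be independent signs.

The first is the supremum of $(u_l-u_l^*)^Tw$, where $w=N^{-1}\sum_i\sigma_iX_{il}h_l'(Z_i^Tb_l)Z_i$. It is at most $Ce|[w]_s|$. The coordinates of $\sqrt Nw$ are sub-Gaussian, so its expectation is at most $Ce\{s\log(ep/s)/N\}^{1/2}$.

The second is the supremum of $N^{-1}\sum_i\sigma_iX_{il}f(Z_i^Tb_l)$ over $f\in\mathcal M_C$ with $\|f(Z^Tb_l)\|\le Ce$. Partition $\mathbb R$ by cutting the range of $\arctan$ at multiples of $2^{-j}$. On each cell, let $f_j$ be the Taylor polynomial of $f$ of degree $r-1$ at the endpoint nearest zero. Then $f_j$ lies in a fixed space of dimension at most $C2^j$, and

$$|f(u)-f_j(u)|\le C2^{-jr}(1+u^2)^r.$$

The Rademacher average of a ball of radius $t$ in a space of dimension $J$ is at most $Ct\sqrt{J/N}$. Write $f=f_{j_0}+\sum_{j>j_0}(f_j-f_{j-1})$, where $2^{-j_0r}\asymp e$. The expected supremum is then at most

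$$C\sum_{j\ge j_0}2^{-jr}(2^j/N)^{1/2}\le Ce^{1-1/(2r)}N^{-1/2}.$$

Since $n^{-1/2}\le\delta_n^{1+1/(2r)}$, Markov's inequality gives the stated probability.

On $\mathcal A$, (A.1) yields $\operatorname{err}(h^+,b+u)\le2\eta e$. By Lemma 1(ii), $b_l+u_l$ is within $C\eta e$ of an $s$-sparse vector. Thresholding therefore moves it by at most $C\eta e$. The new error is at most $C\eta e$, which is at most $e/2$ for small $\eta$. ∎

**Lemma 3.** *Consider a sequence of links satisfying (C3) and vectors $(A,W,X,\varepsilon)$ satisfying Definition 2.1(b). Suppose that $(A,W)$ is centered Gaussian with bounded covariance. Along a subsequence, the links converge and the vectors converge in law jointly with $Y$. The limit satisfies (b). Expectations of a bounded continuous function times a polynomial in $W$ also converge. Moreover, (C4) implies (b) whenever $(A,W)$ is a function of $Z$.*

*Proof.* The set $\mathcal E$ is tight, closed and convex. It is therefore cut out by countably many inequalities $E\varphi(X,\varepsilon)\le c_\varphi$, with $\varphi$ bounded and continuous. Thus (b) is equivalent to

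$$E[\chi(A,W)\{\varphi(X,\varepsilon)-c_\varphi\}]\le0$$

for these $\varphi$ and all bounded continuous $\chi\ge0$. These inequalities follow from (C4) and pass to weak limits. The other claims follow from tightness, compactness of the links and uniform integrability. ∎

**Lemma 4.** *Under the conditions of Theorem 2.2(i), fix $\eta>0$. For all sufficiently large fixed $K$, the final projection in Step 0 satisfies $\|PB\|_F\le\eta$ with probability tending to one.*

*Proof.* **Estimation.** Condition on the earlier rounds and fix $\phi$ and $j$. The vector $\zeta=Z+\mathrm iZ'$ satisfies $E\zeta\zeta^T=0$ and $E\zeta\zeta^*=2\Sigma$. Wick's formula gives, for every real tensor $F$,

$$E\langle\xi,F\rangle^2\le j!(2\Lambda)^j\|F\|_F^2. \tag{A.2}$$

In particular, $\|T\|_F\le C$.

We use the following inequality [23, Theorem I]. For independent centered $d_1\times d_2$ matrices $S_i$,

$$\Big(E\Big\|\sum_iS_i\Big\|_{op}^2\Big)^{1/2}\le\sqrt{c_*v}+c_*\big(E\max_i\|S_i\|_{op}^2\big)^{1/2},$$

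where $c_*=4\{1+2\lceil\log(d_1+d_2)\rceil\}$ and $v=\max(\|\sum_iES_iS_i^T\|_{op},\|\sum_iES_i^TS_i\|_{op})$.

Put $\ell=\log(np)$. By Gaussian hypercontractivity, the maximum of polynomially many Gaussian polynomials of degree $j$ has $L_2$ norm at most $C\ell^{j/2}$ times their largest $L_2$ norm. This also holds for vector-valued polynomials.

Suppose first that $j=1$ or $s^2\le p$, so that $s^j\le N_k$. Applying the inequality to diagonal matrices gives

$$\|\hat T_1-T\|_{\max}=O_p\{(\ell/n)^{1/2}+\ell^{1+j/2}/n\}=o_p(s^{-j/2}).$$

With probability tending to one, $T$ is feasible, and then $\|\tilde T\|_F\le C$. If $b=Bt$ with $|t|\le1$, then $|b|_1\le C\sqrt s$. Hence $|\langle\tilde T-T,b^{\otimes j}\rangle|\le C/K$.

Suppose next that $j\ge2$ and $s^2>p$. For a fixed $p\times p^{j-1}$ matrix $F$, (A.2) gives

$$\|E\xi F^TF\xi^T\|_{op}\le C\|F\|_F^2\le Cp\|F\|_{op}^2,\qquad \|EF\xi^T\xi F^T\|_{op}\le Cp\|F\|_{op}^2.$$

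It also gives $E\|\xi F^T\|_F^2\le Cp^2\|F\|_{op}^2$, even with $\phi$ replaced by 1. Since $n\ge p^{k/2}\ell^{k+1}$, we obtain

$$\|(\hat T_i-T)F^T\|_{op}=O_p\{(\ell p/n)^{1/2}\}\|F\|_{op}.$$

In the same way, $\|E\xi\xi^T\|_{op}\le Cp^{j-1}$ and $\|E\xi^T\xi\|_{op}\le Cp$ give

$$\|\hat T_2-T\|_{op}=O_p\{(\ell p^{j-1}/n)^{1/2}+\ell^{1+j/2}p^{j/2}/n\}.$$

Apply the first bound with $F=\hat T_2$ and $F=T$ to the identity

$$\hat T_1\hat T_2^T-TT^T=(\hat T_1-T)\hat T_2^T+T(\hat T_2-T)^T.$$

This gives $\|\hat M-TT^T\|_{op}=O_p\{(\ell p/n)^{1/2}+\ell p^{j/2}/n\}=o_p(1)$.

In both cases, with probability tending to one, $\|\hat M\|_{op}\le C$, the $(K+1)$st eigenvalue of $\hat M$ is at most $C/K$, and

$$\langle T,b^{\otimes j}\rangle^2\le C(b^T\hat Mb+1/K)\qquad(b=Bt,\ |t|\le1).$$

The number of tests is bounded, so these statements hold simultaneously in all rounds.

**A round with small moments.** Let $Q$ project onto the orthogonal complement of the old $V$ in the new $V$. Then $b^T\hat Mb\le C|Qb|^2+C/K$. The sum of $\|QB\|_F^2$ over the $K$ rounds is at most $\|B\|_F^2\le C$. Hence, in some round, all tests satisfy

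$$|\langle T,(Bt)^{\otimes j}\rangle|\le CK^{-1/2}\qquad(|t|\le1,\ 1\le j\le k). \tag{A.3}$$

**Compactness.** We claim that (A.3) forces $\|PB\|_F\le\eta$ when $K$ is large. Otherwise there is a sequence of models and subspaces, with $K\to\infty$, satisfying (A.3) and $\|PB\|_F>\eta$.

Put $A=B^T(I-P)Z$ and $W=B^TPZ$. Integrating out $Z'$ shows that the inner product in (A.3) equals $E\{\phi\,\sigma^j\mathrm{He}_j(t^TW/\sigma)\}$, where $\sigma^2=\operatorname{var}(t^TW)$. The expression $\sigma^j\mathrm{He}_j(w/\sigma)$ is a polynomial in $(w,\sigma^2)$.

Each linear form in $A$ equals $v^TZ$ for a bounded $v\in V$, and the nets become dense. By Lemma 3, a subsequential limit satisfies (b) and

$$E\big[\exp\{\mathrm i\omega^T(X^T,Y)^T+\mathrm iu^TA\}\,\sigma^j\mathrm{He}_j(t^TW/\sigma)\big]=0$$

for all $\omega,u,t$ and $1\le j\le k$. Taking $\omega=0$ and $j=1$ shows that the jointly Gaussian vectors $A$ and $W$ are independent. Fourier uniqueness then gives (c). Also $E|W|^2\ge\eta^2/\Lambda$.

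The limit is therefore a $k$-mask of a pair in $\Theta$, a contradiction. Later rounds only decrease $\|PB\|_F$. ∎

In the next two lemmas, $G\sim N(0,I_q)$ and $H$ is the vector of orthonormal Hermite polynomials of degrees $1,\dots,j$. A function written inside an expectation without an argument is evaluated at $G$. A centered certificate has the form $\theta^TH$ with $\theta\ne0$.

We have $\kappa(ah+a')=\kappa(h)$ for $a\ne0$. For $a=-1$, negate the certificate and pass to the limit from $1(h>y)$ to $1(h\ge y)$.

**Lemma 5.** *There is an $\alpha=\alpha(q,j)>0$ with the following properties.*

*(i) If $\Pr(G\in\Omega)\ge1-\alpha$, there are functions $c_v$, depending continuously on $v$ and supported in a fixed bounded subset of $\Omega$, such that $0\le c_v\le C|v|$ and $E(c_vH)=-v$.*

*(ii) A centered $j$-certificate for $h$ is nonnegative near each point where $h$ lies in its upper $\alpha$-tail. It is nonpositive near each point where $h$ lies in its lower $\alpha$-tail.*

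*Proof.* (i) Let $\Omega_1$ be the part of $\Omega$ in the unit ball. For small $\alpha$, the matrix $M=E(1_{\Omega_1}HH^T)$ has a uniformly bounded inverse. Then $\chi_v=1_{\Omega_1}H^TM^{-1}v$ satisfies $E(\chi_vH)=v$ and $|\chi_v|\le C_1|v|$.

Choose a bounded set $\Omega_2$ with $\Omega_1\subset\Omega_2\subset\Omega$ and probability at least $1-2\alpha$. The vector $v_0=E(1_{\Omega_2}H)$ has norm at most $C\sqrt\alpha$. For small $\alpha$, the function $\psi_0=1_{\Omega_2}-\chi_{v_0}$ is therefore at least $1_{\Omega_2}/2$, and $E(\psi_0H)=0$. Take $c_v=2C_1|v|\psi_0-\chi_v$.

(ii) If $h(w_0)$ lies in the upper tail, there is a $y<h(w_0)$ such that $\Omega=\{h\le y\}$ has probability at least $1-\alpha$. For any $w$ with $h(w)>y$, add a unit atom at $w$ to the measure with Gaussian density $c_{H(w)}$, and normalize. The resulting law matches the moments of $G$. The certificate inequality for this law gives $\Psi(w)\ge0$. For the lower tail, use $-h$. ∎

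**Lemma 6.** *Let $\kappa(h_0)>j$, and fix a Lipschitz constant. There are a $\Lambda$ and a neighborhood of $h_0$, among functions with that Lipschitz constant, such that $\lambda h$ is $(j,\Lambda)$-maskable for all $h$ in the neighborhood and $0\le\lambda\le1$. The error law can be chosen measurably in $\lambda$.*

*Proof.* Subtracting constants, assume $h(0)=h_0(0)=0$. Use Lemma 5(i) with $\Omega=\mathbb R^q$.

**A spanning family.** Consider bounded, compactly supported $\psi\ge0$ with $E(\psi H)=0$, and bounded intervals $I$. Define

$$z(\psi,I,h)=E\{\psi H\,\operatorname{Leb}(I\cap(-\infty,h))\}.$$

Let $\theta\ne0$. Since $\theta^TH$ is not a certificate, there are a moment-matching law $\mu$ and a $y$ with $\int\theta^TH1(h_0>y)\,d\mu<0$. By right continuity in $y$, some short interval $I$ satisfies

$$\int\theta^TH\operatorname{Leb}(I\cap(-\infty,h_0))\,d\mu<0.$$

This integrand is continuous. Truncate and mollify $\mu$ to obtain a bounded, compactly supported Gaussian density $\psi$ with nearly the same integral and with $v=E(\psi H)$ arbitrarily small. Replacing $\psi$ by $\psi+c_v$ gives $\theta^Tz(\psi,I,h_0)<0$.

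By separation, the origin is interior to the convex hull of these vectors, and hence of finitely many of them, $z(\psi_i,I_i,h_0)$. This persists for $h$ near $h_0$. So every vector $z$ can be written as $\sum_ia_iz(\psi_i,I_i,h)$ with $0\le a_i\le C|z|$. We take the representation of least norm.

**Construction of the density.** Let $f_0$ be the uniform density on $[-\tau,1-\tau]$. For $\lambda=0$, use independent errors with density $f_0$. For $\lambda>0$, put $\bar h=\lambda h$. For a large $R$, let $\omega(w)=1/R$ on $|w|\le R$ and $\omega(w)=1$ elsewhere, so that $\|\omega\|\le C/R$. Define

$$v(y)=E\{\omega f_0(y-\bar h)H\},\qquad f_1(y,w)=\omega(w)f_0\{y-\bar h(w)\}+c_{v(y)}(w).$$

Then $E\{Hf_1(y,\cdot)\}=0$ for every $y$. Since $|\bar h(w)|\le C|w|$, the Cauchy–Schwarz inequality gives $|v(y)|\le CR^{-1}\exp(-|y|)$. Moreover,

$$z:=E\Big(H\int_{-\infty}^{\bar h}f_1\,dy\Big)=E\Big(H\int_0^{\bar h}f_1\,dy\Big)\quad\text{satisfies}\quad|z|\le C\lambda/R.$$

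Choose $0\le a_i\le C/R$ with $\lambda\sum_ia_iz(\psi_i,I_i,h)=-z$, and put

$$f_2(y,w)=f_1(y,w)+\sum_ia_i\psi_i(w)1(y\in\lambda I_i).$$

Then $E\{Hf_2(y,\cdot)\}=0$ for every $y$, and $E(H\int_{-\infty}^{\bar h}f_2\,dy)=0$. Consequently both

$$p_-(w)=\tau-\int_{-\infty}^{\bar h(w)}f_2\,dy\qquad\text{and}\qquad p_+(w)=1-\tau-\int_{\bar h(w)}^\infty f_2\,dy$$

are orthogonal to $H$. For large $R$, they vanish on $|w|>R$. They are nonnegative on $|w|\le R$, where the integrals are at most $C/R$.

Take a constant $M\ge\sup_{|w|\le R}|\bar h(w)|$, and set

$$f(y,w)=f_2(y,w)+p_-(w)1_{[-M-1,-M]}(y)+p_+(w)1_{[M,M+1]}(y).$$

This is a density in $y$ with $\tau$th quantile $\bar h(w)$, and $E\{Hf(y,\cdot)\}=0$ for every $y$. Finally,

$$f_0(t)/R\le f\{\bar h(w)+t,w\}\le C_R\exp(-|t|)$$

uniformly in $w$, $h$ and $\lambda$. So the error densities lie in a single $\mathcal F_\Lambda$. ∎

**Proof of Theorem 2.1.** We first show that every 1-mask has $\operatorname{tr}S\ge c$. Put

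$$\Delta=g(X,A+W)-g(X,A),\qquad L=\sum_lX_lm_l'(A_l)W_l,$$

so that $|\Delta-L|\le C|W|^2$. Let $\varphi(t)=\tau-\Pr(\varepsilon\le-t\mid A,W,X)$. This function is $\Lambda$-Lipschitz, and $t\varphi(t)\ge c\min(t^2,|t|)$. By (c),

$$0=E\big(L[\tau-1\{Y\le g(X,A)\}]\big)=E\{L\varphi(\Delta)\}\ge cEL^2-C(\operatorname{tr}S)^{3/2}.$$

Also $EL^2\ge\Lambda^{-1}\sum_lS_{ll}\|m_l'(A_l)\|^2$. The Gaussian Poincaré inequality and (C3) give $\|m_l'(A_l)\|\ge\Lambda^{-1/2}-C\sqrt{S_{ll}}$. Hence $\operatorname{tr}S\ge c$.

By Lemma 3, a limit of $j$-masks is now a $j$-mask. This proves openness.

If the exponents were unbounded, a limit would be a $j$-mask for all $j$. The Gaussian law is determined by its moments, so $W$ would be independent of $(A,X,Y)$. The unique conditional quantile $g(X,A+W)$ would then be a function of $(A,X)$. Since $E(XX^T\mid A,W)\succeq I/\Lambda$, each $m_l(A_l+W_l)$ would be a function of $A$. This contradicts (C3) for any $l$ with $S_{ll}>0$. ∎

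**Proof of Theorem 2.2.** Fix $\eta>0$ and take $K$ large. With probability tending to one, the finite set in Step 1 contains a vector within $C(\eta+1/K)$ of each $\beta_l/|\beta_l|$. In case (i) this follows from Lemma 4, and in case (ii) it is immediate. In both cases the logarithm of the size of the set is $o(n)$.

The class $\mathcal M_C$ is totally bounded in the norm $\sup_u|h(u)|/(1+u^2)$. The loss differences and the variables $(Z^Tb)^2$ are uniformly sub-exponential. Bernstein's inequality and a union bound show that the empirical excess loss is within $o_p(1)$ of $\mathcal R$, uniformly over Step 1. By Lemma 1, the initial error is at most $C(\eta+1/K)+o_p(1)$. For suitable $\eta$ and $K$, it is at most $e_0$ with probability tending to one.

Round $t$ of Step 2 moves $b_l$ by at most $2C_0e_t$, so $|b_l|$ always stays in $[1/2,2]$. By Lemma 2, round $t$ fails with probability at most $C2^{-(t_n-t)/2}$ when all earlier rounds succeed. Thus, for each fixed $i$, iterate $t_n-i$ has error at most $2^{i+1}\delta_n$, except with probability $C2^{-i/2}+o(1)$. The smallest error among the iterates is therefore $O_p(\delta_n)$.

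By Lemma 1, each iterate has $\mathcal R\asymp\operatorname{err}^2$. By Chebyshev's inequality and a union bound, its validation excess loss differs from $\mathcal R$ by $\operatorname{err}\cdot O_p\{(\log n/n)^{1/2}\}$, uniformly over the $O(\log n)$ iterates. The selected iterate therefore has error $O_p\{\delta_n+(\log n/n)^{1/2}\}=O_p(\delta_n)$. Lemma 1(ii) bounds the angles, and Remark 2.1 gives the running time. ∎

**Proof of Corollary 2.1.** The angle bound in (2.1) gives the first claim. It also gives a scalar $a$, with $|a|$ bounded away from zero and infinity, such that $|\beta_l-a\hat b_l|=O_p(\delta_n)$. Hence $\|\hat h_l(Z^T\hat b_l)-m_l(aZ^T\hat b_l)\|=O_p(\delta_n)$.

The variance of $Z^T\hat b_l$ lies in $[1/(4\Lambda),4\Lambda]$, so $\nu(\hat h_l)=\nu\{m_l(a\,\cdot)\}+O_p(\delta_n)$. The leading term is zero for an affine link. For any other link it is bounded away from zero, by continuity in $a$. ∎

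**Proof of Theorem 3.1.** **The prior.** Take a $(k-1)$-mask, and write $W=UG$ with $U$ injective and $G\sim N(0,I_q)$. Let $s'=\lfloor(s-d)/d\rfloor$. From coordinates $d+1,\dots,p$, form $qs'$ disjoint groups of size $p'=\lfloor(p-d)/(ds')\rfloor$.

Assign $s'$ groups to each of $v_1,\dots,v_q$. In each group, choose one coordinate uniformly and give it the value $\pm1/\sqrt{s'}$ with a random sign. Set

$$B^TZ=(\Gamma-S)^{1/2}(Z_1,\dots,Z_d)^T+UG_v,\qquad G_v=(v_i^TZ)_{i\le q}.$$

Take the two summands as $A$ and $W$, and draw $(X,\varepsilon)$ from the conditional law of the mask. Conditions (C1)–(C4) then hold. Call the resulting law $\mathbb P_v$.

For independent draws $v,v'$, the overlap $\varrho_i=v_i^Tv_i'$ is an average of $s'$ independent symmetric variables, bounded by one and with variance $1/p'$. Bernstein's inequality gives

$$E\max_i|\varrho_i|^t\le\{Ct/\min(s,\sqrt p)\}^t\qquad(t\ge2). \tag{A.4}$$

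Let $O=(Z_1,\dots,Z_d,X,Y)$, whose law does not depend on $v$. Under $\mathbb P_0$, let $O$ have this law and let the other coordinates be independent standard normals. Then $d\mathbb P_v/d\mathbb P_0=L(O,G_v)$, where $L(O,\cdot)$ is the density of $G$ given $O$ relative to $N(0,I_q)$.

The orthonormal Hermite polynomials $H_\alpha$ satisfy

$$E\{H_\alpha(G)\mid O\}=0\ \ (1\le|\alpha|<k),\qquad E_0H_\alpha(G_v)H_{\alpha'}(G_{v'})=1(\alpha=\alpha')\varrho^\alpha. \tag{A.5}$$

**(i)** Let $f(x,y\mid a,w)$ be the density of $(X,Y)$ given $A=a$ and $G=w$, relative to $\pi\otimes\operatorname{Leb}$. The envelope in $\mathcal F_\Lambda$ and the Lipschitz property of $g$ give, for $R\ge1$,

$$E_0L^21(|G_v|\le R)\le E\iint\sup_{|w|\le R}f(x,y\mid A,w)\,\pi(dx)\,dy\le CR.$$

Let $L_v^\circ$ be the part of $L1(|G_v|\le R)$ of Hermite degree at least $k$ in $G_v$. By (A.5), with $R=C\sqrt{\log(en)}$,

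$$E_0|L-1-L_v^\circ|\le C\Pr(|G|>R)^{1/2}\le\frac1{2n},\qquad |E_0L_v^\circ L_{v'}^\circ|\le CR\max_i|\varrho_i|^k.$$

Fix a query $\phi$. Let $\mu_0$ and $\mu_v$ be its means, and put $\bar\phi=\phi-\mu_0$. Suppose that $\mu_0$ is not a valid answer under $\mathbb P_v$. Then $\delta=|\mu_v-\mu_0|>1/n$, and

$$E_0\bar\phi^2\le\mu_0(1-\mu_0)\le\mu_v(1-\mu_v)+\delta\le2n\delta^2.$$

Hence $|E_0\bar\phi L_v^\circ|\ge\delta/2\ge(E_0\bar\phi^2/8n)^{1/2}$. In particular $\bar\phi\ne0$.

The Cauchy–Schwarz inequality in the $D$th tensor power of $L_2(\mathbb P_0)$ gives

$$E_v(E_0\bar\phi L_v^\circ)^D\le(E_0\bar\phi^2)^{D/2}\{E_{v,v'}(E_0L_v^\circ L_{v'}^\circ)^D\}^{1/2}.$$

By (A.4) and Markov's inequality, $\mu_0$ is invalid with prior probability at most $(CnRD^k/N_k)^{D/2}\le4^{-D}$.

Now run the algorithm with the answers $\mu_0$. Its queries and output do not depend on $v$, and all answers are valid except with probability $2^{-D}$.

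Take $l$ with $S_{ll}>0$. Independent draws satisfy $|\beta_l^T\beta_l'|\le1-S_{ll}/2$ unless $\max_i|\varrho_i|>1/2$. The latter event has probability at most $C/p$. So any fixed direction is within a small constant angle of $\pm\beta_l$ with probability at most $Cp^{-1/2}$. This proves (i).

**(ii)** Expand $F$ in Hermite polynomials of the coordinates outside $O$. Put $\lambda_\alpha=E[E\{H_\alpha(G)\mid O\}^2]\le1$. By (A.5) and the Cauchy–Schwarz inequality,

$$\frac{(E_1F-E_0F)^2}{\operatorname{var}_0F}\le E_{v,v'}\sum_{1\le|\alpha_1|+\dots+|\alpha_n|\le D}\ \prod_{i=1}^n\lambda_{\alpha_i}\varrho^{\alpha_i}.$$

A nonzero term of total degree $t$ involves at most $t/k$ observations. There are at most $C^tn^{t/k}$ such terms. By (A.4), the sum is at most $\sum_{t\ge k}\{CD(n/N_k)^{1/k}\}^t=o(1)$. ∎

**Proof of Theorem 3.2.** Use the prior above with $S=\Gamma$, and let $(X,\varepsilon)$ be independent of $Z$ with any law in $\mathcal E$.

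Consider the reference law under which $Z\sim N(0,I)$, $X\sim\pi$ and $Y$ are independent, and $Y$ has density proportional to $(1+|y|)^{-1-1/\Lambda}$. The likelihood ratio of one observation to this law is at most $C\{1+|g(X,B^TZ)|\}^2$. So the sample carries mutual information at most $Cn$ about $v$.

Bennett's inequality gives $\Pr(\max_i|\varrho_i|>1/2)\le C\exp\{-cs\log(ep/s)\}$. As above, a fixed direction is within a small constant angle of $\pm\beta_1$ with probability at most the square root of this bound. Fano's inequality completes the proof. ∎

**Proof of Theorem 4.1.** Lemma 6 gives sufficiency. Conversely, suppose that $h$ is $(j,\Lambda)$-maskable and has a centered $j$-certificate $\Psi$. Let $f(y,w)$ be the density of $Y=h(G)+\varepsilon$ given $G=w$.

For almost every $y$ we have $E\{Hf(y,\cdot)\}=0$, and hence

$$J(y):=E\{f(y,\cdot)\Psi1(h>y)\}\ge0.$$

On the other hand, $\int J(y)\,dy=E[\Psi\Pr\{Y<h(G)\mid G\}]=\tau E\Psi=0$. So $J(y)=0$ almost everywhere.

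Fix such a $y$ in the interior of the range of $h$. Choose a bounded open subset $\Omega$ of $\{|h-y|<1/\Lambda\}$ that meets both $\{h<y\}$ and $\{h>y\}$. On $\Omega$ we have $f(y,\cdot)\ge1/\Lambda$ almost everywhere.

Let $\psi$ be the residual of $\Psi1(h>y)$ after projection onto the span of $H$ in Gaussian $L_2(\Omega)$, extended by zero. It is bounded. It is also nonzero. Otherwise $\Psi1(h>y)$ would agree on $\Omega$ with a polynomial vanishing on an open set, which forces $\Psi=0$.

For small $\eta>0$, the function $f(y,\cdot)-\eta\psi$ is nonnegative and orthogonal to $H$. Yet

$$E[\{f(y,\cdot)-\eta\psi\}\Psi1(h>y)]=-\eta E\psi^2<0.$$

After normalization, this contradicts the certificate inequality. ∎

**Proof of Theorem 4.2.** (i) Choose $l$ with $\kappa(m_l)>j$. Let $W$ have a standard normal $G$ in coordinate $l$ and zeros elsewhere, and let $A$ carry the other indices. Apply Lemma 6 to $\pm Cm_l$, where $C$ bounds $|X_l|$. Given $X=x$, it provides an error that masks $x_l\tilde m_l(G)$, with one $\Lambda$ for all $x$ and all $\tilde m_l$ near $m_l$. Taking this error independent of $A$ gives a $j$-mask.

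(ii) and (iii). Suppose that a $j$-mask exists for some $\Gamma$ and $\Lambda$, and write $W=UG$. Since $X$, $A$ and $G$ are independent, the function $w\mapsto g(x,a+Uw)$ is $(j,\Lambda)$-maskable for almost every $(x,a)$. By the argument of Lemma 3, this holds at every $(x,a)$ in the support.

Let $l$ be the first index with $\sigma^2=S_{ll}>0$. Take a support point $x$ with $x_l\ne0$ and $x_i=0$ for $i>l$. The function is then a constant plus $x_lm_l(a_l+\sigma G_1)$, where $G_1$ is a standard normal linear form in $G$. Since $\mathcal F_\Lambda$ is convex, we may average out the other directions. Thus

$$h(w)=x_lm_l(a_l+\sigma w)$$

is $(j,\Lambda)$-maskable, and $j<\kappa(h)$ by Theorem 4.1. Theorem 4.3(ii), proved independently below, now gives (iii).

For (ii), if $\sigma=1$ then $a_l=0$, and so $j<\kappa(m_l)$. It remains to exclude $\sigma<1$. In that case $a_l=a$ can be any real number. Suppose that the growth condition holds at $+\infty$; the other case is symmetric.

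With $\varphi(t)=\tau-\Pr(\varepsilon\le-t\mid G_1)$, masking of the first moment gives

$$E[G_1\varphi\{h(G_1)-h(0)\}]=0.$$

For large $a$, the function $h$ is strictly monotone on $|w|\le a/2$, so the integrand has one sign there. The part $1\le G_1\le2$ contributes at least $\exp\{-o(a^2)\}$ in absolute value. The part $|G_1|>a/2$ contributes at most $\exp(-a^2/8)$. This is a contradiction.

Hence $k_\infty(m,\Gamma)\le\max_l\kappa(m_l)$ for every $\Gamma$, and part (i) gives equality at $\Gamma=I$. ∎

**Proof of Theorem 4.3.** (i) Replacing $m$ by $-m$ if necessary, it suffices to decide when $\Psi(u)=u$ is a 1-certificate. If it is one, mean-zero two-point laws show that $m(u_-)\le m(u_+)$ whenever $u_-<0<u_+$. By continuity, $u\{m(u)-m(0)\}\ge0$.

Conversely, suppose this inequality holds. For $y\ge m(0)$ we have $\{m>y\}\subset(0,\infty)$. For $y<m(0)$ we have $\{m\le y\}\subset(-\infty,0)$. In both cases $\int u1(m>y)\,d\mu\ge0$ for every mean-zero $\mu$.

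(ii) Suppose that $m$ is $(J,\Lambda)$-maskable, and choose $y_0$ with $\Pr(Y\le y_0)=\tau$. The function $\psi(w)=\tau-\Pr(Y\le y_0\mid G=w)$ is orthogonal to all polynomials of degree at most $J$. It has the same sign as $m(w)-y_0$, which changes sign at most $J$ times.

Some nonzero polynomial $\Psi$ of degree at most $J$ therefore satisfies $\Psi\psi\ge0$. Orthogonality forces $\psi=0$, so $m$ is constant, a contradiction. Theorem 4.1 now gives $\kappa(m)\le J$.

(iii) We may assume $J\ge2$. Take $\alpha_J=\alpha(1,J-1)$ from Lemma 5. A centered $(J-1)$-certificate would be alternately nonnegative and nonpositive on neighborhoods of the $J+1$ points. Being a nonzero polynomial, it would change sign at least $J$ times, which its degree does not allow. ∎
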